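\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\edge}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\gap}{\vskip 0.3 true cm}

\begin{document}
\title{A small knot from four tetrahedra\\ and its large handle additions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Qiu and Wang: the handlebody of
genus 3 contains a simple small knot whose exterior $M$ has, for each
$g\ge 2$, infinitely many separating slopes $r$ such that the 2-handle
addition $M[r]$ is simple and contains an essential separating closed
surface of genus $g$. Our $M$ is glued from four tetrahedra, and all
the surfaces grow out of one punctured torus by repeating a single
tubing move.
\end{abstract}

{\bf \S 1. Introduction.} We work with compact orientable manifolds,
and surfaces in a 3-manifold are properly embedded unless they lie in
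its boundary. By the loop theorem, such a surface is incompressible
exactly when its components are $\pi_1$-injective. A closed surface is
{\it essential} if it is a sphere bounding no ball, or if it has
positive genus and is incompressible and not boundary parallel.

A 3-manifold is {\it simple} if it is irreducible,
$\partial$-irreducible, anannular and atoroidal, and it is {\it small}
if none of its closed surfaces is essential. A knot $K\subset H$ is
called simple, or small, when its exterior $H_K$ is. A {\it slope} is
an isotopy class of non-trivial circles in the boundary of a
3-manifold $M$, and $M[r]$ is the result of attaching a 2-handle along
the slope $r$.

Qiu and Wang [QW1] studied the following question.

\gap
{\bf Question 1.} {\it If a simple 3-manifold $M$ has no essential
closed surface of genus $g$, for how many slopes $r$ can $M[r]$ have
one?}
\gap

They answered it with the theorem below, for even $g$ in [QW1] and for
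all $g\ge 2$ in [QW2]. Our purpose is to give a simpler proof.

\gap
{\bf Theorem 1.} {\it The handlebody $H$ of genus 3 contains a simple
small knot $K$ with the following property. For every integer $g\ge 2$
there are infinitely many separating slopes $r\subset\partial H$ such
that $H_K[r]$ is simple and contains an essential separating closed
surface of genus $g$.}
\gap

{\bf Remarks on Theorem 1.}

(1) The answer to Question 1 is finite when $\partial M$ is a torus,
by work of Thurston [T] and Hatcher [H]. On a boundary component of
higher genus, it is finite for separating slopes and $g\le 1$, by
Scharlemann and Wu [SW]. Theorem 1 shows that the latter finiteness
fails in every genus $g\ge 2$, in a single manifold.

(2) The proofs in [QW1] and [QW2] build the knot together with all the
surfaces, so that they miss each other. Incompressibility is checked
on explicit words in $\pi_1(H)$. Most of the work then goes into a
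case by case study of discs, annuli and closed surfaces in $H_K$.

\gap
{\bf Remarks on the proof and on the plan of the paper.} Here the knot
has to miss only one surface, a once-punctured torus $F$. The other
surfaces are made from $F$ by tubing near $\partial H$, so they miss
the knot automatically. This leaves us free to take an exterior with a
two-edge ideal triangulation, for which simplicity is one equation and
smallness is one count. The knot and the surfaces are constructed in
\S 2. In \S 3 we prove incompressibility by induction and deduce
Theorem 1. In \S 4 and \S 5 we show that $K$ is simple and small.

Our exterior belongs to the class $\mathcal M_{3,1}$ of Frigerio,
Martelli and Petronio [FMP], who proved that the members of this class
are small hyperbolic knot exteriors in $H$. Lemma 2.1, \S 4 and \S 5
are thus special cases of their results, and \S 4 and \S 5 follow
their arguments. We give the proofs in full. Nested tubes along the
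boundary are used in [Q], [QW1], [QW2] and [NS], and Freedman, Howards
and Wu [FHW] studied when one band can be added to an incompressible
surface. The closing step, by Jaco's lemma, is that of [QW1]. What we
add is the gluing that contains $F$ and the induction of Lemmas
3.2--3.4.

Apart from textbook material, we quote the same theorems of [J] and
[SW] as [QW1] does. Both are stated in \S 3.

\vskip 0.5 true cm

{\bf \S 2. Construction of the knot $K$ and the surfaces $S_k$ in $H$.}

Take five triangles $f_1,\dots,f_5$, each with ordered vertices
$0,1,2$, and call the oriented sides of $f_i$
$$x_i=01,\qquad y_i=12,\qquad z_i=02.$$
The identifications $x_1=y_2$, $y_1=x_2$, $z_1=z_2$ turn $f_1\cup f_2$
into the usual one-vertex torus $\Theta$. Let $C$ be the cone on
$\Theta$ with apex $v$. It consists of two tetrahedra. Take two more
tetrahedra $\Delta,\Delta'$ with vertices $0,1,2,3$, and identify
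their faces with the $f_i$ as follows, preserving the order of the
vertices:
$$\begin{array}{c|cccc}
 &123&023&013&012\\ \hline
\Delta &f_1&f_2&f_3&f_4\\
\Delta'&f_5&f_3&f_4&f_5
\end{array}$$
In $Z=C\cup\Delta\cup\Delta'$ the faces of the four tetrahedra are now
glued in pairs. The complex $Z$ is orientable, since
$\partial\Delta+\partial\Delta'=f_1-f_2$ is the fundamental cycle of
$\Theta$.

Two sides meet along each edge of $\Delta$, of $\Delta'$ and of
$\Theta$. Write $ij$ for an edge of $\Delta$ and $ij'$ for an edge of
$\Delta'$. The table gives the cycle
\begin{equation}\tag{2.1}
\begin{split}
&x_3\edge{02'}z_5\edge{13'}y_4\edge{12}x_1\edge{\Theta}y_2
 \edge{23}y_1\edge{\Theta}x_2\edge{02}z_4\edge{03'}z_3\\
&\quad\edge{03}z_2\edge{\Theta}z_1\edge{13}y_3\edge{23'}y_5
 \edge{12'}x_5\edge{01'}x_4\edge{01}x_3 .
\end{split}
\end{equation}
So all fifteen sides become one oriented edge $e$, and (2.1) is their
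cyclic order around $e$. The only other edge $e'$ of $Z$ joins $v$ to
the only other vertex $w$. Away from $v$ and $w$, the space $Z$ is a
manifold. Removing open regular neighborhoods of $v$ and $w$ gives a
3-manifold $M$ with an ideal triangulation. Its boundary consists of a
torus $T$, the link of $v$, and the link $\Sigma$ of $w$.

\gap
{\bf Lemma 2.1.} {\it $M=H_K$ for a knot $K$ in a handlebody $H$ of
genus 3, with $\partial H=\Sigma$.}

{\bf Proof.} Regard a neighborhood $N(e)$ of $e$ in $M$ as a 2-handle
with cocore $e$, attached along a circle $\gamma$. Remove it, and cut
along the five discs that remain of the $f_i$. We get two balls and a
copy $Q$ of $\Theta\times I$, which contains $T$. The circle $\gamma$
passes over $Q$ three times, once across each edge of $\Theta$. So one
edge of $\Theta$ gives a circle $\ell\subset\partial Q-T$ that misses
the discs $f_1,f_2$ and crosses $\gamma$ once.

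Fill $T$ along the slope parallel to $\ell$, and let $K$ be the core
of the filling. Then $Q$ becomes a solid torus in which $\ell$ bounds
a meridian disc. Regluing the five discs gives a handlebody of genus
$1+5-2=4$. Since $\gamma$ crosses $\ell$ once, the 2-handle cancels a
1-handle and leaves a handlebody of genus 3. \qed

\gap
{\bf Lemma 2.2.} {\it $M$ contains a once-punctured torus $F$ whose
boundary $c$ is a non-separating circle in $\Sigma$.}

{\bf Proof.} By (2.1), the sides of $f_2$ and $f_3$ occur around $e$
in the order
$$x_3,\ y_2,\ x_2,\ z_3,\ z_2,\ y_3 .$$
Hence the pairs $\{x_3,y_2\}$, $\{y_3,x_2\}$, $\{z_3,z_2\}$ can be
joined by three disjoint chords of the cross-section of
$N(e)=D^2\times e$. Let $F$ be the union of the three bands
$(\text{chord})\times e$ with the parts of $f_2$ and $f_3$ in
$M-N(e)$. The two triangles are joined in the same pattern as in
$\Theta$, so $F$ is a torus with a neighborhood of its vertex removed.

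The loop that leaves $\Delta$ through $f_2$ and returns through $f_1$
meets $F$ once. If $c$ separated $\Sigma$, we could complete $F$ to a
closed surface in $H$ meeting this loop once. This is impossible, as
$H_2(H;\mathbb Z_2)=0$. \qed

\gap
Next we describe the tubing move. Let $S$ be a surface with
$\partial S\subset\Sigma$ that is the common frontier of two connected
submanifolds $V,W$ with union $M$. We call these the {\it sides} of
$S$. Let $\alpha$ be a proper arc in $V\cap\Sigma$, let $U$ be a
regular neighborhood of $\alpha$ in $V$, and let $N(\alpha)$ be the
band $U\cap\Sigma$. Transfer $U$ to the other side:
$$V'=\overline{V-U},\qquad W'=W\cup U,\qquad S(\alpha)=V'\cap W'.$$
Two facts are immediate.

(i) The pair $(V',S(\alpha))$ is homeomorphic to $(V,S\cup N(\alpha))$.

(ii) $W'$ is $W$ with a 1-handle attached. The cocore disc $D$ of this
handle is bounded by an arc in $S(\alpha)$ and an arc $\delta$ across
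$N(\alpha)$.

Now let $b$ be a proper arc in $W\cap\Sigma$ with
$\partial b=\partial\alpha$. The circle $\alpha\cup b$ lies in the
interior of $W'\cap\Sigma$ and crosses $\delta$ once. Let $\tau$ be
the Dehn twist along this circle, and for an integer $n\ge 2$ put
\begin{equation}\tag{2.2}
\beta=\tau^n(\delta)\subset W'\cap\Sigma .
\end{equation}
Removing a band about $\delta$ from $W'\cap\Sigma$ gives back
$W\cap\Sigma$, up to isotopy. Applying $\tau^n$, we get a third fact.

(iii) The sides of $S(\alpha)(\beta)$ meet $\Sigma$ in subsurfaces
isotopic to $\tau^n(V\cap\Sigma)$ and $\tau^n(W\cap\Sigma)$,
respectively.

Let $S_0$ be the frontier of a product neighborhood $F\times I$. Let
$\alpha_0$ be an arc in $\Sigma$, outside $c\times I$, that joins the
two components of $\partial S_0$. Given $S_k$ and $\alpha_k$, choose an
arc $b_k$ on the other side of $S_k$ with the same ends as $\alpha_k$,
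and an integer $n_k\ge 2$. Then define
$$S_{k+1}=S_k(\alpha_k),\qquad \alpha_{k+1}=\tau_k^{n_k}(\delta_k),$$
as in (2.2). The arcs $\alpha_0$ and $b_k$ will be specified in \S 3.

Let $X_k$ be the side of $S_k$ containing $T$, and $Y_k$ the side
containing $F$. Put $A_k=X_k\cap\Sigma$ and $B_k=Y_k\cap\Sigma$. Then
$\alpha_k$ lies in $A_k$ for even $k$ and in $B_k$ for odd $k$.

\gap
{\bf Lemma 2.3.} {\it $B_k$ is an annulus for even $k$ and a
once-punctured torus for odd $k$, and $\partial S_{k+2}$ is isotopic
to $\tau_k^{n_k}(\partial S_k)$. For $g\ge 2$, the surface $S_{2g-3}$
has genus $g$ and its boundary is a separating slope.}

{\bf Proof.} $B_0$ is an annulus and $B_1=B_0\cup N(\alpha_0)$ is a
once-punctured torus, so the first sentence follows from (iii). By
(i), $S_k$ is connected for $k\ge1$ and $\chi(S_k)=-2-k$. \qed

\vskip 0.5 true cm

{\bf \S 3. Proof of Theorem 1, granting that $K$ is simple and small.}

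For odd $k$ and $r=\partial S_k$, let $\hat S_k$, $\hat A_k$,
$\hat B_k$ be the closed surfaces in $M[r]$ obtained by capping off
$S_k$, $A_k$, $B_k$. Then $\hat S_k$ separates $M[r]$ into copies of
$X_k[r]$ and $Y_k[r]$, with
\begin{equation}\tag{3.1}
\partial X_k[r]=\hat S_k\sqcup\hat A_k\sqcup T,\qquad
\partial Y_k[r]=\hat S_k\sqcup\hat B_k .
\end{equation}
Here $\hat A_k$ has genus 2 and $\hat B_k$ is a torus. By Lemmas 2.1
and 2.3, Theorem 1 follows from the next two propositions. The first
is proved in \S 4 and \S 5.

\gap
{\bf Proposition 3.0.} {\it $M$ is simple and small.}

\gap
{\bf Proposition 3.1.} {\it For each $g\ge 2$, infinitely many slopes
$r$ arise as the boundary of a surface $S_{2g-3}$ such that $M[r]$ is
simple and $\hat S_{2g-3}$ is essential in $M[r]$.}
\gap

These are the two results we quote.

\gap
{\bf Scharlemann--Wu Theorem [SW].} {\it If $M$ is simple and $\Sigma$
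is a component of $\partial M$ of genus at least 2, then $M[r]$ is
simple for all but finitely many separating slopes $r\subset\Sigma$.}

\gap
{\bf Jaco's Lemma [J].} {\it Let $W$ be an irreducible 3-manifold with
compressible boundary, and $r\subset\partial W$ a circle such that
$\partial W-r$ is incompressible. Then $W[r]$ has incompressible
boundary or is a ball.}
\gap

Return to the notation of (i)--(iii). Call a proper arc in
$W\cap\Sigma$ {\it tight} if it is not homotopic in $M$, with its ends
fixed, to a path in $S$. Sliding the ends along $\partial S$ does not
affect this property.

\gap
{\bf Lemma 3.2.} {\it Suppose that $S$ is $\pi_1$-injective in $W$.

(1) $S(\alpha)$ is $\pi_1$-injective in $W'$.

(2) If $b$ is tight, then $S(\alpha)\cup N(\beta)$ is
$\pi_1$-injective in $W'$.}

{\bf Proof.} We prove (2). Omitting $N(\beta)$ from the argument
proves (1).

Let $R=S(\alpha)\cup N(\beta)\subset\partial W'$. Slide the ends of
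$\beta$ slightly, so that it starts just after $\delta$ and stops just
before $\delta$. It then runs $n$ times along $b$ and crosses $\delta$
exactly $n-1$ times, always in the same direction. Thus $R\cap D$
consists of the arc $\sigma_0=S(\alpha)\cap D$ and arcs
$\sigma_1,\dots,\sigma_{n-1}$ across $N(\beta)$, numbered along
$\beta$.

Cutting $W'$ along $D$ gives back $W$, with two copies $D^\pm$ of $D$
at the ends of $b$. The surface $R$ is cut into $n-2$ rectangles, each
running from $D^+$ to $D^-$, and a copy $S^*$ of $S$ with two tails.
The tails follow $b$ and end at $\sigma_{n-1}^+$ and $\sigma_1^-$. So
$$S^*\cap D^+=\sigma_0^+\cup\sigma_{n-1}^+,\qquad
  S^*\cap D^-=\sigma_0^-\cup\sigma_1^- .$$
All these pieces of $R$ are $\pi_1$-injective in $W$, and hence in
$W'$.

Suppose that a non-trivial loop in $R$ is null-homotopic in $W'$, and
choose one crossing $D$ as few times as possible. It must cross $D$.
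By the normal form theorem for $\pi_1(W')=\pi_1(W)*\mathbb Z$, some
subpath $\varepsilon$ between consecutive crossings has both ends on
one of the discs $D^\pm$ and is homotopic in $W$ to a path in that
disc.

If the ends of $\varepsilon$ lie on the same arc $\sigma_i^\pm$, then
$\varepsilon$ is homotopic into that arc within its piece of $R$, by
$\pi_1$-injectivity. This removes two crossings, contrary to our
choice. Otherwise $\varepsilon$ lies in $S^*$ and joins the end of a
tail to the copy of $\sigma_0$ on the same disc. Shrink $D^\pm$ to the
ends of $b$. Up to reversal, $\varepsilon$ becomes a null-homotopic
loop made of $b^{\pm1}$ followed by a path in $S$. This contradicts the
tightness of $b$. \qed

\gap
{\bf Lemma 3.3.} {\it If $k=0$, or if $S_k$ is incompressible, then
$b_k$ can be chosen tight.}

{\bf Proof.} Let $k$ be even. Since $\partial S_{k+1}$ is connected,
$\alpha_k$ joins the two components of $\partial S_k$. So $b_k$ is a
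spanning arc of the annulus $B_k$. For $k=0$ it joins different
components of $S_0$ and is therefore tight. For $k>0$, a homotopy of
$b_k$ into $S_k$ would make the two boundary circles of $S_k$ freely
homotopic in $S_k$, by $\pi_1$-injectivity. But $S_k$ is not an
annulus.

Let $k$ be odd. As $\partial A_k$ is connected, we can slide the ends
of any arc in $A_k$ to $\partial\alpha_k$. So it is enough to find one
tight arc in $A_k$. Take disjoint arcs cutting $A_k$ into a disc, and
suppose that each is homotopic into $S_k$. Since $S_k$ is
$\pi_1$-injective and $\pi_2(M)=0$, these homotopies extend to a
homotopy of $A_k$ into $S_k$ fixing $\partial A_k$. As $H_2(S_k)=0$,
the closed surface $A_k\cup S_k$ is then null-homologous in $M$. But
it cobounds $X_k$ with $T$, and $T$ is not null-homologous because
$\partial M$ is disconnected. \qed

\gap
{\bf Lemma 3.4.} {\it Let $r=\partial S_1$. If $M[r]$ is simple, then
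$\hat S_1$ is incompressible in $X_1[r]$, and $S_1$ is incompressible
in $X_1$.}

{\bf Proof.} The cocore $\kappa$ of the 2-handle runs from $\hat A_1$
to $\hat B_1$ and crosses $\hat S_1$ once. A compression of the genus
2 surface $\hat S_1$ in $X_1[r]$ would yield one or two tori disjoint
from $Y_1[r]$. One of them, $T'$, meets $\kappa$ an odd number of
times. So $T'$ is not null-homologous, and it is incompressible
because $M[r]$ is irreducible. Hence $T'$ is parallel to a boundary
torus. This torus is $\hat B_1$, since $\kappa$ misses $T$.

The product region between $T'$ and $\hat B_1$ contains the connected
set $Y_1[r]$, and so it contains $F$. Thus the non-separating circle
$c=\partial F\subset\hat B_1$ is null-homologous in $\hat B_1\times I$,
which is absurd. This proves the first assertion.

It follows that a compressing disc for $S_1$ in $X_1$ would have
boundary parallel to $r$. But $r$ bounds no disc in the
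$\partial$-irreducible manifold $M$. \qed

\gap
{\bf Proof of Proposition 3.1.} As $\alpha_0$ varies, the subgroup
$H_1(B_1)\subset H_1(\Sigma)$ takes infinitely many values, and hence
so does the slope $\partial S_1=\partial B_1$. By the Scharlemann--Wu
Theorem, $M[\partial S_1]$ is simple for infinitely many of these
slopes. Fix any $\alpha_0$ giving such a slope.

We claim that the arcs $b_k$ can be chosen tight, one after another,
and that all $S_k$ with $k\ge1$ are then incompressible, whatever the
integers $n_k\ge2$. Clearly $S_0$ is $\pi_1$-injective in
$Y_0=F\times I$. So $S_1$ is $\pi_1$-injective in $Y_1$ by Lemma
3.2~(1), and in $X_1$ by Lemma 3.4. Suppose that $S_1,\dots,S_{k+1}$
are incompressible, where $k\ge0$, and that $b_k$ has been chosen tight
by Lemma 3.3. Lemma 3.2~(2) for $S_k$, together with (i), shows that
$S_{k+2}=S_{k+1}(\alpha_{k+1})$ is $\pi_1$-injective in the side that
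loses the tube about $\alpha_{k+1}$. Lemma 3.2~(1) for $S_{k+1}$ shows
that it is $\pi_1$-injective in the side that gains the tube. Hence
$S_{k+2}$ is incompressible, and the claim follows.

Now let $k=2g-3$ and $r=\partial S_k$. The sides $X_k$ and $Y_k$ are
irreducible, because $M$ is. The complement of $r$ in the boundary of
either side is incompressible, because $S_k$, $\Sigma$ and $T$ are. By
(ii), $Y_k$ has compressible boundary. If $k\ge3$, so does
$X_k\cong X_{k-1}$, which is $X_{k-2}$ with a 1-handle attached.
Jaco's Lemma now shows that $\hat S_k$ is incompressible in $Y_k[r]$,
and also in $X_k[r]$ when $k\ge 3$. Lemma 3.4 covers $X_1[r]$. Thus
$\hat S_k$ is incompressible in $M[r]$. By (3.1) neither of its sides
is a product $\hat S_k\times I$, so it is essential.

It remains to count the slopes. For $g=2$ this was done in the first
paragraph. For $g\ge3$ put $j=2g-5$, and vary $n_j$ while keeping
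$S_j$, $\alpha_j$ and $b_j$ fixed. The arc $b_j$ is essential in $A_j$
because it is tight. The arc $\alpha_j$ is essential in $B_j$ because
it cuts $B_j$ into an annulus. So the circle $\alpha_j\cup b_j$ has
geometric intersection number 2 with $\partial S_j$, and the slopes
$r=\tau_j^{n_j}(\partial S_j)$ of Lemma 2.3 are pairwise distinct. By
the Scharlemann--Wu Theorem, $M[r]$ is simple for all but finitely many
of them. \qed

\vskip 0.5 true cm

{\bf \S 4. $H_K$ is simple.}

\gap
{\bf Lemma 4.1.} {\it $M-T$ has a complete hyperbolic metric of finite
volume in which $\Sigma$ is totally geodesic. In particular, $M$ is
simple.}

{\bf Proof.} Let $\theta,\varphi\in(0,\pi/3)$. Realize $\Delta$ and
$\Delta'$ as regular truncated hyperbolic tetrahedra with dihedral
angle $\theta$. Realize each tetrahedron of $C$ with $v$ ideal and the
other vertices truncated, with angle $\pi/3$ along the edges at $v$
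and angle $\varphi$ along the base. In the upper half-space, this is
the region above the unit hemisphere and over a concentric equilateral
triangle of inradius $\cos\varphi$, truncated at its three corners.

Each $f_i$ becomes a right-angled hexagon with three equal alternate
sides on truncation triangles. The truncation triangles have angles
$(\theta,\theta,\theta)$ in $\Delta,\Delta'$ and
$(\pi/3,\varphi,\varphi)$ in $C$. By the law of cosines, the length $s$
of those sides satisfies, respectively,
$$1+\cosh s=\frac{1}{1-\cos\theta}\qquad\text{and}\qquad
  1+\cosh s=\frac{3}{2\sin^2\varphi}.$$
The faces through $v$ match by symmetry, and the angles around $e'$ add
up to $6\cdot\pi/3=2\pi$. So the pieces fit together if the two values
of $s$ agree and the angles around $e$ add up to $2\pi$, that is, if
$$2\sin^2\varphi=3(1-\cos\theta),\qquad 12\theta+6\varphi=2\pi .$$
Put $\varphi=\pi/3-2\theta$. The left side of the first equation is
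the larger at $\theta=0$ and the smaller at $\theta=\pi/6$, so there is
a solution in between.

The truncation triangles are orthogonal to the faces, so they form a
totally geodesic boundary. Horizontal triangles at equal heights in the
two tetrahedra of $C$ close up to a Euclidean torus, so the cusp is
complete. Finally, a manifold with such a metric is simple; this is
the easy direction of Thurston's theorem [T]. \qed

\vskip 0.5 true cm

{\bf \S 5. $H_K$ has no essential closed surface.}

\gap
{\bf Proposition 5.1.} {\it $M$ is small.}

{\bf Proof.} By Lemma 4.1, $M$ is irreducible. So a connected closed
incompressible surface $G$ of positive genus can be isotoped to be
normal in our ideal triangulation (see [M]). Let it meet $e$ in $m$
points and $e'$ in $m'$ points.

In any one tetrahedron, $G$ meets the three pairs of opposite edges
equally often: $2m$ times each in $\Delta$ and $\Delta'$, and $m+m'$
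times each in a tetrahedron of $C$. A normal triangle meets each pair
once. A normal quadrilateral meets two pairs twice and misses the
third, and disjoint quadrilaterals in one tetrahedron miss the same
pair. Hence $G$ has no quadrilaterals. It is therefore a vertex link,
parallel to $\Sigma$ or to $T$. \qed

\gap
Lemma 4.1 and Proposition 5.1 give Proposition 3.0, and the proof of
Theorem 1 is complete.

\vskip 0.5 true cm

{\bf References.}
\gap

[FHW] M. Freedman, H. Howards and Y.-Q. Wu, Extension of
incompressible surfaces on the boundaries of 3-manifolds, Pacific J.
Math. 194 (2000), 335--348.

[FMP] R. Frigerio, B. Martelli and C. Petronio, Dehn filling of cusped
hyperbolic 3-manifolds with geodesic boundary, J. Differential Geom.
64 (2003), 425--455; arXiv:math/0301114.

[H] A. Hatcher, On the boundary curves of incompressible surfaces,
Pacific J. Math. 99 (1982), 373--377.

[J] W. Jaco, Adding a 2-handle to a 3-manifold: an application to
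property R, Proc. Amer. Math. Soc. 92 (1984), 288--292.

[M] S. Matveev, Algorithmic Topology and Classification of
3-Manifolds, Springer, 2003.

[NS] J. M. Nogueira and H. Segerman, Incompressible surfaces in
handlebodies and boundary reducible 3-manifolds, Topology Appl. 158
(2011), 551--571.

[Q] R. Qiu, Incompressible surfaces in handlebodies and closed
3-manifolds of Heegaard genus 2, Proc. Amer. Math. Soc. 128 (2000),
3091--3097.

[QW1] R. Qiu and S. Wang, Small knots and large handle additions,
arXiv:math/0402120.

[QW2] R. Qiu and S. Wang, Handle additions producing essential
surfaces, Pacific J. Math. 229 (2007), 233--255.

[SW] M. Scharlemann and Y.-Q. Wu, Hyperbolic manifolds and
degenerating handle additions, J. Austral. Math. Soc. Ser. A 55
(1993), 72--89.

[T] W. Thurston, Three dimensional manifolds, Kleinian groups and
hyperbolic geometry, Bull. Amer. Math. Soc. 6 (1982), 357--381.

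\end{document}
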